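\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fcone}{fcone}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Solid angle and Ehrhart coefficients]{Solid angle and Ehrhart coefficients in every codimension, for rational and irrational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
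Machado and Robins found a finite local formula for the codimension two coefficients of the solid angle sum and the Ehrhart function of a rational polytope, and asked whether the theory extends to real polytopes. We give a finite local formula in every codimension, and we answer their question. For every real polytope $P$, the local formula holds in all degrees above a Diophantine exponent $\delta(P)$, with error $O(t^{\delta(P)+\epsilon})$. It also holds with smooth weights, and in that form the exponent is optimal for every simple polytope. An exact expansion with almost periodic coefficients exists if and only if all facet normals are rational. For algebraic facet normals we compute $\delta(P)$ by linear programming, and we determine exactly when the codimension two coefficient exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional polytope. For real $t>0$ and $x\in\R^d$, we study the \textbf{Ehrhart function} and the \textbf{solid angle sum}
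\[
L_P(t,x):=|(tP+x)\cap\Z^d|,\qquad A_P(t,x):=\sum_{n\in\Z^d}\omega_{tP+x}(n),
\]
where the \textbf{solid angle} $\omega_Q(n)$ is the fraction of a small ball centered at $n$ that lies in $Q$. We omit $x$ when it is $0$. If $P$ has rational vertices, then $L_P(t)$ and $A_P(t)$ are quasi-polynomials, by theorems of Ehrhart and Macdonald (see \cite{BR}). McMullen \cite{McM} showed that the coefficient of $t^k$ admits a \textbf{local formula}: a sum, over the $k$-dimensional faces, of the volume of the face times a function of its tangent cone.

Berline and Vergne \cite{BV07} constructed such functions recursively and wrote them out in codimensions one and two. Later they allowed real dilations and any polytope with rational facet normals \cite{BV16}. Other constructions are due to Guo, Paycha and Zhang \cite{GPZ1} and to Fischer and Pommersheim \cite{FP}. Diaz, Le and Robins \cite{DLR} expressed the coefficients of $A_P$ as limits of infinite lattice sums. Machado and Robins \cite{MR} evaluated these sums in codimension two, and closed their paper by asking whether the theory extends to all real polytopes. Finite formulas in all degrees are also known that are organized by simplices or vertices instead of by one term per face. See Brandolini et al.\ \cite{BCGGM}, Cao and Chen \cite{CC}, and the vertex formula of Robins as presented in \cite{LB}.

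Irrational polytopes have a separate history, which starts with the right triangles of Hardy and Littlewood \cite{HL}. Randol \cite{Ran} and Skriganov \cite{Sk98} bounded $L_P(t)-\vol(P)t^d$ under irrationality conditions on the faces. Borda \cite{Bor} found polynomial main terms for certain algebraic cross-polytopes and orthogonal simplices. Skriganov \cite{Sk26} recently treated orthogonal simplices under multiplicative Diophantine conditions, with optimal exponents for some families of algebraic weights. These results concern either the volume term alone or a special shape.

We remove both restrictions from the theorem of Machado and Robins, the one on the codimension and the one on rationality. The first step turns the construction of Berline and Vergne into a closed formula. The second step is the main one. It gives a single local expansion for all real polytopes, together with converse statements that show where the expansion has to stop.

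Section~\ref{sec:main} states the results and Section~\ref{sec:pre} collects background. Section~\ref{sec:closed} proves the closed formula. Sections~\ref{sec:sums} and~\ref{sec:real} treat real polytopes, and Section~\ref{sec:ehr} passes from $A_P$ to $L_P$. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:alg} deals with algebraic polytopes. We end with examples and with the questions that remain open.

\section{Main results}\label{sec:main}

\subsection{Definition of the local coefficients}

For a face $F$, let $x_F$ be any point of $F$, let $\lin(F)$ be the linear space parallel to $F$, and let $\Proj_F$ be the orthogonal projection onto $\lin(F)$. Let $\fcone(P,F)$ be the cone generated by $P-F$, and put $\Lambda_F:=\lin(F)^\perp\cap\Z^d$. If $G$ is a facet of $F$, then $N_F(G)\in\lin(F)$ is its outward unit normal. We write $\chi_\xi(x):=e^{-2\pi i\ip{\xi}{x}}$.

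The \textbf{rank} of a facet of $P$ is the dimension of the smallest rational subspace containing its normal. The facet is \textbf{rational} if its rank is $1$; its position is arbitrary. If $P$ has an irrational facet, $\rho=\rho(P)\ge2$ denotes the least rank of such a facet.

A \textbf{chain} is a sequence $T=(P=F_0\to\dots\to F_c)$ in which each face is a facet of the previous one. Given $T$ and $\xi\in\R^d$, we put
\[
N_j:=N_{F_{j-1}}(F_j),\qquad p_j=p_j(\xi):=\|\Proj_{F_j}\xi\|,
\]
so that $\|\xi\|=p_0\ge\dots\ge p_c$. Following \cite{DLR}, for a face $F$ of codimension $c\geq1$ and $\xi\in\Lambda_F$ we define
\[
R_F(\xi):=\sum_T\prod_{j=1}^cW_{(F_{j-1},F_j)}(\xi),\qquad
W_{(G,G')}(\xi):=\frac{-1}{2\pi i}\,\frac{\ip{\xi}{N_G(G')}}{\|\Proj_G\xi\|^2},
\]
where $T$ runs over the chains with $F_c=F$ and $p_{c-1}(\xi)\ne0$. Also $R_P(0):=1$. Whenever the limits exist, set
\[
\alpha_F(y):=\lim_{\epsilon\to0^+}\sum_{\xi\in\Lambda_F}R_F(\xi)\chi_\xi(y)e^{-\pi\epsilon\|\xi\|^2},\qquad
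\alpha_F^+(y):=\lim_{\tau\to0^+}\alpha_F(y-\tau u),
\]
with $u$ in the interior of $\fcone(P,F)$. The choice of $u$ will turn out not to matter. These functions depend only on $\fcone(P,F)$. The \textbf{local coefficients} are
\[
a_k(t,x):=\sum_{\dim F=k}\vol(F)\,\alpha_F(tx_F+x),\qquad
e_k(t,x):=\sum_{\dim F=k}\vol(F)\,\alpha^+_F(tx_F+x).
\]

Suppose now that all facets containing $F$ are rational. Let $C_F$ and $\bar y$ be the projections of $\fcone(P,F)$ and $y$ onto $\lin(F)^\perp$, and let $\Lambda_F^*\subset\lin(F)^\perp$ be the dual lattice of $\Lambda_F$. Triangulate $-C_F$ into $c$-dimensional simplicial cones $\sigma$, each with generators $v_1,\dots,v_c\in\Lambda_F^*$. For $m\in\Z_{\ge0}^c$ define the \textbf{Dedekind sum}
\[
D_m(\sigma;y):=\sum_{n=\bar y+\sum s_jv_j\,\in\,\Lambda_F^*\cap\Pi}\omega_\Pi(n)\,B_{m_1}(s_1)\cdots B_{m_c}(s_c),\qquad \Pi:=\bar y+\sum_j[0,1]v_j .
\]
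Here $B_r$ is the $r$th Bernoulli polynomial. We write $\oB_r$ for its periodization.

If $|m|:=\sum m_j=c$, let $J:=\{j:m_j=0\}$ and $r:=|J|$. Let $u_1,\dots,u_r$ be a list in which each $v_j$ with $j\notin J$ appears $m_j-1$ times. The \textbf{Gram--Schmidt weight} is
\[
\gamma_m(\sigma):=\sum_{(j_1,\dots,j_r)}\ \prod_{l=1}^r\frac{\ip{u_l}{\tilde v_l}}{\|\tilde v_l\|^2}.
\]
The sum is over the orderings of $J$, and $\tilde v_1,\dots,\tilde v_r$ is the Gram--Schmidt orthogonalization of $v_{j_1},\dots,v_{j_r}$. In particular $\gamma_{(1,\dots,1)}=1$.

\subsection{Statements}

\begin{theorem}\label{thm:closed}
Let $F$ be a face of codimension $c\ge1$ that lies only in rational facets. Then for all $y\in\R^d$,
\begin{equation}\label{eq:closed}
\alpha_F(y)=\frac1{\det\Lambda_F}\sum_\sigma\sum_{|m|=c}\frac{\gamma_m(\sigma)}{m_1!\cdots m_c!}\,D_m(\sigma;y).
\end{equation}
The same formula gives $\alpha_F^+(y)$ after the following change. Fix a generic vector $w$ in the interior of $-C_F$, and write $w=\sum w_jv_j$ for each $\sigma$. Replace $\omega_\Pi(n)$ by $1$, and sum over $s_j\in(0,1]$ if $w_j>0$ and over $s_j\in[0,1)$ if $w_j<0$.

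If all facets of $P$ are rational, then for all $t>0$ and $x\in\R^d$,
\[
A_P(t,x)=\sum_{k=0}^da_k(t,x)t^k,\qquad L_P(t,x)=\sum_{k=0}^de_k(t,x)t^k.
\]
\end{theorem}

The quotient $\vol(F)/\det\Lambda_F$ is the relative volume of $F$. The case $c=2$ is \cite[Theorems 2.1 and 2.3]{MR}. There $m=(2,0)$ and $m=(0,2)$ give the two terms with $\oB_2$, while $m=(1,1)$ gives the remaining terms.

For general $P$, the expansion is limited by integer vectors that are almost orthogonal to a face. Given a chain $T$ and $\xi\in\Z^d$ with $p_c(\xi)>0$, consider the convex body
\[
K_T(\xi):=\big\{x:\ |\ip{x}{N_j}|\le1/p_{j-1}\ \ (1\le j\le c),\quad\|\Proj_{F_c}x\|\le1/p_c\big\}.
\]
We call $\delta\in\R$ a \textbf{Diophantine bound} for $P$ if there is a constant $C$ such that
\begin{equation}\label{eq:dioph}
|K_T(\xi)\cap\Z^d|\le C\,p_c(\xi)^{-\delta}\qquad\text{whenever }0<p_c(\xi)\le1 .
\end{equation}
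The \textbf{exponent} $\delta(P)$ is the infimum of the Diophantine bounds. It is $-\infty$ if all facets are rational, and otherwise $d-\rho\le\delta(P)\le d-1$ (Lemma~\ref{lem:range}).

We also allow smooth weights $f\colon\R^d\to\R$, and write
\[
A_f(t,x):=\sum_{n\in\Z^d}\omega_{tP+x}(n)\,f\Big(\frac{n-x}t\Big).
\]
Let $\partial_F^\nu$ denote partial derivatives in fixed orthonormal coordinates on $\lin(F)^\perp$. The \textbf{degree} of the pair $(F,\nu)$ is $\dim F-|\nu|$. Implied constants may depend on $P$, $\delta$, $f$ and $\epsilon$, but never on $t$ or $x$.

\begin{theorem}\label{thm:real}
Let $P\subset\R^d$ be any $d$-dimensional polytope, and let $\delta\in[0,d)$ be a Diophantine bound. For $\dim F>\delta$, the functions $\alpha_F$ and $\alpha_F^+$ exist everywhere and are bounded. For all $t\ge2$ and $x\in\R^d$,
\begin{equation}\label{eq:real}
\begin{aligned}
A_P(t,x)&=\sum_{k>\delta}a_k(t,x)t^k+O(t^\delta\log^dt),\\
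L_P(t,x)&=\sum_{k>\delta}e_k(t,x)t^k+O(t^\delta\log^dt).
\end{aligned}
\end{equation}
More generally, there are bounded $\Z^d$-periodic functions $\alpha_{F,\nu}$, depending only on $\fcone(P,F)$ and $\nu$, with $\alpha_{F,0}=\alpha_F$, such that for every smooth $f$,
\begin{equation}\label{eq:EM}
A_f(t,x)=\sum_{\dim F-|\nu|>\delta}t^{\dim F-|\nu|}\,\alpha_{F,\nu}(tx_F+x)\int_F\partial_F^\nu f+O(t^\delta\log^dt).
\end{equation}
\end{theorem}

The next theorem shows that the Diophantine condition is needed. Almost periodicity is meant in Bohr's sense. Note that the maps $t\mapsto a_k(t,\cdot)\in L^1(\R^d/\Z^d)$ above are almost periodic.

\begin{theorem}\label{thm:lower}
Let $P$ have an irrational facet.
\begin{enumerate}
\item[(a)] Suppose that $P$ is simple and that $\delta\ge0$ is not a Diophantine bound. Then there is a smooth $f$ such that $f$ and all its derivatives have integral zero over every face, while $\sup_x|A_f(t,x)|$ is not $O(t^\delta)$. So no choice of coefficients in \eqref{eq:EM} gives the error $O(t^\delta)$.
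\item[(b)] There are no almost periodic maps $b_k\colon\R\to L^1(\R^d/\Z^d)$ with
\[
\Big\|A_P(t,\cdot)-\sum_{k=d-\rho}^db_k(t)t^k\Big\|_1=o(t^{d-\rho}).
\]
\item[(c)] If $0\in P$ and some facet of rank $\rho$ does not contain $0$, then neither error term in \eqref{eq:real} is $o(t^{d-\rho})$ at $x=0$.
\end{enumerate}
\end{theorem}

By Theorems \ref{thm:closed} and \ref{thm:lower}(b), $A_P(t,\cdot)$ is exactly a polynomial in $t$ with almost periodic coefficients if and only if all facets are rational.

Call $P$ \textbf{algebraic} if every facet has a normal vector with algebraic coordinates. For a chain $T$, a vector $\beta\in\R_{\ge0}^c$ and a subspace $V\subseteq\R^d$, put
\[
\Phi_{T,\beta}(V):=\dim V-\sum_{j=1}^c\beta_j\big(\dim V-\dim(V\cap\lin F_j)\big).
\]
The triple $(T,\beta,V)$ is \textbf{critical} if $V$ is rational, $V$ maximizes $\Phi_{T,\beta}$ among rational subspaces, and $V\not\supseteq\lin(F_c)$.

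\begin{theorem}\label{thm:alg}
Let $P$ be algebraic, with an irrational facet. Then $\delta(P)$ is the maximum of $\Phi_{T,\beta}(V)$ over all critical triples. It is a rational number, and
\[
d-\rho\le\delta(P)\le d-\min(\rho,4).
\]
If no two irrational facets meet, then $\delta(P)=d-\rho$.
\end{theorem}

In particular, for every algebraic polytope with $\rho\le4$, and so for all those with an irrational facet in dimension $d\le4$, the best error exponent for $A_P(t,x)$ is exactly $d-\rho$. In codimension two we get a complete answer, again in finite form.

\begin{corollary}\label{cor:two}
Let $P$ be algebraic and $d\geq2$. If some facet has rank $2$, then $A_P$ has no codimension two coefficient, in the sense of Theorem~\ref{thm:lower}(b). Otherwise
\[
A_P(t,x)=\vol(P)t^d+a_{d-1}(t,x)t^{d-1}+a_{d-2}(t,x)t^{d-2}+O(t^{d-3+\epsilon}),
\]
and the same holds for $L_P$ with $e_k$ in place of $a_k$. A face of codimension one or two either has $\Lambda_F=\{0\}$ and contributes nothing, or is covered by Theorem~\ref{thm:closed}, or is a face $G=F_1\cap F_2$ of codimension two with $\Lambda_G=\Z\xi$. In the last case
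\[
\alpha_G(y)=\alpha_G^+(y)=-\frac{\oB_2(\ip{\xi}{y})}{2\|\xi\|^2}\sum_{j=1}^2\frac{\ip{\xi}{N_P(F_j)}}{\ip{\xi}{N_{F_j}(G)}},
\]
where a term with zero denominator is omitted.
\end{corollary}

\section{Preliminaries}\label{sec:pre}

\subsection{Lattices}

Let $K$ be a $0$-symmetric convex body, with polar body $K^\circ$ and successive minima $\lambda_1\le\dots\le\lambda_d$. Write $\#K:=|K\cap\Z^d|$. We use the following standard estimates, whose constants depend only on $d$ (see \cite{Cas} and \cite[Section 3.5]{TV}):
\begin{equation}\label{eq:minima}
\lambda_1\cdots\lambda_d\vol(K)\asymp1,\qquad \lambda_j(K)\lambda_{d+1-j}(K^\circ)\asymp1,\qquad \#K\asymp\prod_j\max(1,\lambda_j^{-1}).
\end{equation}
They imply
\begin{equation}\label{eq:transfer}
\#K\asymp\vol(K)\,\#K^\circ .
\end{equation}
Also, for $C\ge1$, every translate of $CK$ contains $O(C^d\#K)$ integer points.

The next result is the parametric subspace theorem, due to Schmidt and to Faltings and W\"ustholz. In this form it is \cite[Theorem 3]{BdS}, applied to a single point.

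\begin{theorem}\label{thm:subspace}
Let $N_1,\dots,N_d$ be a basis of $\R^d$ with algebraic coordinates, let $\kappa\in\R^d$, and let $Q(s):=\{x:|\ip{x}{N_j}|\le s^{\kappa_j}\text{ for all }j\}$. There are constants $\mu_j$ such that $\lambda_j(Q(s))=s^{\mu_j+o(1)}$ as $s\to\infty$. If $\mu_k<\mu_{k+1}$, then for all large $s$ the first $k$ minima are attained in a fixed rational subspace of dimension $k$.
\end{theorem}

\subsection{Fourier transforms of polytopes}

Fix $t$ and $\xi$. For a face $G$ put $I_G(f):=\int_Gf\chi_{t\xi}$. If $w:=\Proj_G\xi\ne0$, the divergence theorem gives
\begin{equation}\label{eq:stokes}
I_G(f)=\frac1t\sum_{G'}W_{(G,G')}(\xi)\,I_{G'}(f)+\frac1t\,I_G\Big(\frac{\partial_wf}{2\pi i\|w\|^2}\Big),
\end{equation}
where $G'$ runs over the facets of $G$. Iterating with $f=1$ gives the formula of \cite{DLR}: for $\xi\in\Z^d$,
\begin{equation}\label{eq:DLR}
\hat{\bm1}_{tP}(\xi)=\sum_{F:\ \xi\in\Lambda_F}t^{\dim F}\vol(F)R_F(\xi)\chi_\xi(tx_F).
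\end{equation}

We expand $\Z^d$-periodic functions in the characters $\chi_\xi$. The coefficient of $\chi_\xi$ in $A_f(t,\cdot)$ is $t^dI_P(f)$. Call a bounded periodic function \textbf{regular} if it is everywhere the limit of its convolutions with Gaussians of shrinking width. This holds if the function is continuous up to the boundary on each piece of a locally finite polyhedral subdivision, and its value at every point is the average of the limits from the adjacent pieces, weighted by solid angles. Thus $A_f(t,\cdot)$ and $D_m(\sigma;\cdot)$ are regular. A regular function is determined by its Fourier coefficients and is bounded by its essential supremum.

\subsection{Cells}\label{sec:cells}

For a rational facet $F'$, let $v_{F'}$ be its primitive outward integer normal. The \textbf{walls} of a face $F$ are the hyperplanes $\{y:\ip{v_{F'}}{y}=k\}$, where $k\in\Z$ and $F'\supseteq F$ is a rational facet. The \textbf{$F$-cells} are the components of their complement.

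The cells are open and convex, there are finitely many modulo $\Z^d$, and each is the sum of a bounded set and a linear space. Say that $y$ is \textbf{$r$-deep} in a cell $\Omega$ if the open ball of radius $r$ about $y$ lies in $\Omega$. There is $r_0\in(0,1]$ such that every $y\in\overline\Omega$ is within bounded distance of an $r_0$-deep point. By convexity, for each $0<r\le r_0$ there is then an $r$-deep point $y_r$ with $\|y_r-y\|\ll r$.

\subsection{Renormalized values}

Consider germs at $z=0$ of the form $h(z)/\prod_j\ip{v_j}{z}$, with $h$ real analytic and $v_j$ nonzero real vectors. Such a germ is \textbf{polar} if there is at least one $v_j$, the distinct $v_j$ are linearly independent, and $h$ depends only on the projection of $z$ orthogonal to all of them. The space of all germs is the direct sum of the analytic germs and the span of the polar germs \cite{GPZ2,BV16}. Let $\ev$ be the value at $0$ of the analytic part. It is a linear functional.

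Write $z_j:=\ip{v_j}{z}$, and let $(v_j)_{j\in J}$ be linearly independent. Then:
\begin{enumerate}
\item[(E1)] $\ev(h/\prod_Jz_j)$ depends only on the Taylor terms of $h$ of degree $|J|$;
\item[(E2)] $\ev(\ip{u}{z}h/\prod_Jz_j)=0$ if $u$ is orthogonal to every $v_j$.
\end{enumerate}
Both follow by induction on $|J|$. Indeed, write $h=h_0+\sum_Jz_jh_j$, where $h_0$ depends only on the projection orthogonal to the $v_j$. If $J\ne\emptyset$, the term with $h_0$ is polar in both cases.

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

\begin{lemma}\label{lem:gamma}
If $|m|=c$, then $\ev\big(\prod_jz_j^{m_j-1}\big)=\gamma_m(\sigma)$.
\end{lemma}

\begin{proof}
The germ is $\prod_{l=1}^r\ip{u_l}{z}/\prod_Jz_j$. For $j\in J$, let $v_j'$ be the component of $v_j$ orthogonal to the other vectors indexed by $J$. Then
\[
u_r=u+\sum_{j\in J}\frac{\ip{u_r}{v_j'}}{\|v_j'\|^2}\,v_j,
\]
with $u$ orthogonal to all these $v_j$. The term with $u$ contributes nothing, by (E2). The $j$th term cancels $z_j$ from the denominator, and $v_j'=\tilde v_r$ for every ordering of $J$ that ends in $j$. Induction on $r$ finishes the proof.
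\end{proof}

For a pointed cone $C$, let $I(C)(\zeta)$ be the rational function that continues $\int_Ce^{\ip{\zeta}{x}}dx$. In particular $I(-\sigma)(\zeta)=|\det(v_1,\dots,v_c)|/\prod_j\ip{\zeta}{v_j}$.

\begin{lemma}\label{lem:R}
For $\xi\in\Lambda_F$ we have $R_F(\xi)=(-2\pi i)^{-c}\ev\big(I(C_F)(\xi+z)\big)$.
\end{lemma}

\begin{proof}
For a face $C$ of $C_F$, put $E(C):=\ev(I(C)(\xi+z))$ and $u:=\Proj_C\xi$. If $u=0$, then $I(C)(\xi+z)=I(C)(z)$. This is a sum of polar germs unless $C=\{0\}$. So $E(C)$ is $1$ for $C=\{0\}$ and $0$ otherwise.

If $u\ne0$, the divergence theorem gives
\[
(\|u\|^2+\ip{u}{z})\,I(C)(\xi+z)=\sum_{C'}\ip{u}{N_C(C')}\,I(C')(\xi+z),
\]
summed over the facets of $C$. Triangulate $C$. The poles at $z=0$ come from generators orthogonal to $\xi$. These lie in $\lin(C)$, so they are orthogonal to $u$. By (E2),
\[
E(C)=\sum_{C'}\frac{\ip{u}{N_C(C')}}{\|u\|^2}\,E(C').
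\]
The faces of $C_F$ correspond to the faces of $P$ containing $F$, with the same normals and the same projections of $\xi$. Iterating the recursion therefore produces the sum that defines $(-2\pi i)^cR_F(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed} for the solid angle sum]
For $k\in\Z$ let $\hat B_r(k):=\int_0^1B_r(s)e^{-2\pi iks}ds$. It equals $-r!/(2\pi ik)^r$ if $r$ and $k$ are both nonzero, $1$ if both are zero, and $0$ otherwise. Hence, in one variable $z$,
\[
\frac1{k+z}=\sum_{r\ge0}(-2\pi i)^r\,\frac{\hat B_r(k)}{r!}\,z^{r-1}.
\]
Apply this with $k=\ip{\xi}{v_j}$ for each $j$ and multiply. By (E1) and the two lemmas,
\[
R_F(\xi)=\sum_\sigma|\det(v_1,\dots,v_c)|\sum_{|m|=c}\gamma_m(\sigma)\prod_j\frac{\hat B_{m_j}(\ip{\xi}{v_j})}{m_j!}.
\]
Almost everywhere, $D_m(\sigma;\cdot)$ is the periodization over $\Lambda_F^*$ of a product of Bernoulli polynomials on a parallelepiped. Its Fourier coefficients are supported on $\Lambda_F$, where they equal
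\[
\det(\Lambda_F)\,|\det(v_1,\dots,v_c)|\prod_j\hat B_{m_j}(\ip{\xi}{v_j}).
\]
So the right side of \eqref{eq:closed} is a regular function with coefficients $R_F(\xi)$. This proves \eqref{eq:closed}. If all facets are rational, \eqref{eq:DLR} shows that the regular functions $A_P(t,\cdot)$ and $\sum_ka_k(t,\cdot)t^k$ have the same coefficients, so they are equal.

For later use, we show that $\alpha_F$ is a polynomial on each $F$-cell. For almost every $y$, the generating function of the Bernoulli polynomials gives
\[
\sum_\sigma\sum_{m\in\Z^c_{\ge0}}D_m(\sigma;y)\prod_j\frac{z_j^{m_j-1}}{m_j!}
=\sum_\sigma\sum_{n\in\Lambda_F^*\cap\Pi}\frac{e^{\ip{z}{n-\bar y}}}{\prod_j(e^{z_j}-1)}
=e^{-\ip{z}{\bar y}}\sum_{n\in\Lambda_F^*\cap(\bar y+C_F)}e^{\ip{z}{n}},
\]
where the last series is continued meromorphically. That series does not change while $y$ stays in a cell. Applying $\ev$ and (E1), we see that $\alpha_F$ agrees with a polynomial almost everywhere on the cell. By regularity it does so everywhere on the cell.
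\end{proof}

The statements about $\alpha_F^+$ and $L_P$ are proved in Section~\ref{sec:ehr}.

\section{Lattice sums}\label{sec:sums}

\begin{lemma}\label{lem:range}
If all facets are rational, then $\delta(P)=-\infty$. Otherwise $d-\rho\le\delta(P)\le d-1$.
\end{lemma}

\begin{proof}
In the first case each $\Proj_F\Z^d$ is discrete. So $p_c\gg1$ whenever $p_c>0$, and \eqref{eq:dioph} holds for every $\delta$.

Since $p_0\ge1$, the body $K_T(\xi)$ always lies in a slab of width $2$ and radius $O(1/p_c)$. Hence $d-1$ is a Diophantine bound. If $F$ is a facet of rank $\rho\ge2$, then $\Proj_F\Z^d$ is not discrete. For $T=(P\to F)$ we can thus make $p_1>0$ arbitrarily small. The lattice $\lin(F)\cap\Z^d$ has rank $d-\rho$, so $\#K_T(\xi)\gg p_1^{-(d-\rho)}$.
\end{proof}

In the rest of this section and in the next, $\delta\in[0,d)$ is a Diophantine bound. We split the frequencies dyadically along chains of faces, in the spirit of \cite{Sk98}. A \textbf{class} for a chain $T$ is the set $\mathcal D$ of all $\xi\in\Z^d$ with $p_c>0$ and with prescribed values of $\lfloor\log_2p_j\rfloor$ for $0\le j\le c$. If $\xi\in\mathcal D$, then $\mathcal D$ lies in a bounded multiple of $K_T(\xi)^\circ$. By \eqref{eq:transfer} and \eqref{eq:dioph},
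\begin{equation}\label{eq:class}
|\mathcal D|\ll p_0\cdots p_{c-1}\,p_c^{\,d-c}\max(1,p_c^{-\delta}).
\end{equation}

\begin{lemma}\label{lem:slab}
Let $F$ be an irrational facet and $0<r\le1\le s$. Every translate of
\[
Z:=\{x:|\ip{x}{N_P(F)}|\le r,\ \|\Proj_Fx\|\le s\}
\]
contains $O(rs^{d-1}+s^\delta)$ integer points.
\end{lemma}

\begin{proof}
This is trivial if $\delta\ge d-1$. Otherwise use the chain $P\to F$. A nonzero integer vector in $Z^\circ$ has $p_0\ll1/r$ and $0<p_1\le1/s$. Summing \eqref{eq:class} over the classes gives $\#Z^\circ\ll1+r^{-1}s^{\delta-d+1}$. Now apply \eqref{eq:transfer}.
\end{proof}

To record iterations of \eqref{eq:stokes}, define a \textbf{walk} of length $\ell$ to be a sequence of faces $\Gamma=(P=G_0,\dots,G_\ell)$ in which each face either equals the previous one or is a facet of it. For $\ell\ge1$ put
\[
q:=\|\Proj_{G_{\ell-1}}\xi\|,\qquad q':=\|\Proj_{G_\ell}\xi\|.
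\]
If $q>0$, let $D_\Gamma(\xi)$ be the product of one factor for each step of the walk. A step from $G$ to a facet $G'$ has the factor $W_{(G,G')}(\xi)$. A step that stays at $G$ has the factor $\partial_w/(2\pi i\|w\|^2)$, with $w=\Proj_G\xi$. This is a differential operator, homogeneous of order $\ell-\operatorname{codim}G_\ell$. Its coefficients are $O(M_\Gamma(\xi))$, where
\[
M_\Gamma(\xi):=\prod_{j<\ell}\|\Proj_{G_j}\xi\|^{-1}.
\]

The walk is \textbf{complete} for $\xi$ if $q>0=q'$. The walk of length $0$, with operator $1$, is complete for $\xi=0$ only. In a complete walk every vector $w$ is orthogonal to $\lin(G_\ell)$. For $\xi\in\Lambda_F$ we may therefore define $R_{F,\nu}(\xi)$ by
\[
\sum_{\Gamma\text{ complete},\ G_\ell=F}D_\Gamma(\xi)=\sum_\nu R_{F,\nu}(\xi)\,\partial_F^\nu .
\]
A walk contributing to $(F,\nu)$ has $d-\ell=\dim F-|\nu|$, and $R_{F,0}=R_F$.

Fix a smooth even function $\varphi\ge0$ with integral $1$, supported in the open unit ball. Let $\varphi_\eta:=\eta^{-d}\varphi(\cdot/\eta)$, and put
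\[
A_f^\eta(t,\cdot):=A_f(t,\cdot)*\varphi_\eta,\qquad
\alpha_{F,\nu}^\eta:=\sum_{\xi\in\Lambda_F}\hat\varphi(\eta\xi)R_{F,\nu}(\xi)\chi_\xi .
\]

\begin{proposition}\label{prop:smooth}
Let $0<\eta\le1\le t$. For each pair $(F,\nu)$ of degree greater than $\delta$, the series $\alpha^\eta_{F,\nu}$ converges absolutely and is $O(\log^d(2/\eta))$. Moreover,
\[
A_f^\eta(t,x)=\sum_{\dim F-|\nu|>\delta}t^{\dim F-|\nu|}\alpha^\eta_{F,\nu}(tx_F+x)\int_F\partial_F^\nu f+O\big(t^\delta\log^d(2t/\eta)\big).
\]
\end{proposition}

\begin{proof}
We compare Fourier coefficients. They agree at $\xi=0$. For $\xi\ne0$, apply \eqref{eq:stokes} repeatedly to $I_P(f)$, and stop a walk as soon as $q'<1/t$ or $\ell=d$. This writes $t^dI_P(f)$ as the sum of $t^{d-\ell}I_{G_\ell}(D_\Gamma(\xi)f)$ over the stopped walks. Apart from the factor $\hat\varphi(\eta\xi)$, the coefficient of the main term is the same sum over the complete walks with $d-\ell>\delta$. After cancellation, three kinds of pairs $(\Gamma,\xi)$ remain:
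\begin{enumerate}
\item[(i)] $d-\ell\le\delta$ and $\Gamma$ is stopped. Then $q\ge1/t$.
\item[(ii)] $d-\ell>\delta$ and $\Gamma$ is stopped but not complete. Then $0<q'<1/t$.
\item[(iii)] $d-\ell>\delta$ and $\Gamma$ is complete but not stopped. Then $0<q<1/t$.
\end{enumerate}
Each pair contributes $O(t^{d-\ell}M_\Gamma(\xi)|\hat\varphi(\eta\xi)|)$. There are boundedly many walks, so we fix one.

In cases (i) and (iii), let $T$ be the chain of distinct faces among $G_0,\dots,G_{\ell-1}$, so that $p_c=q$ and $c<\ell$. In case (ii) include $G_\ell$ as well, so that $p_c=q'$. In every case $c\le d-1$ and
\[
M_\Gamma(\xi)\le\big(p_0\cdots p_{c-1}\,p_c^{\,\ell-c}\big)^{-1}.
\]
We estimate the sum of $t^{d-\ell}M_\Gamma(\xi)$ over the remaining $\xi$ in one class for $T$.

Suppose that $p_c<1$. By \eqref{eq:class}, the sum is
\[
\ll t^{d-\ell}p_c^{\,d-\ell-\delta}=t^\delta(tp_c)^{d-\ell-\delta}.
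\]
In case (i) this is $O(t^\delta)$. In cases (ii) and (iii) it is $O(t^\delta2^{-b(d-\ell-\delta)})$, where $p_c\asymp2^{-b}/t$ and $b\ge0$.

Suppose that $p_c\ge1$, which happens only in case (i). If $\ell=d$, the sum is $O(1)$ by \eqref{eq:class}. If $\ell<d$, then $q'<1$. The relevant $\xi$ then lie in a box with sides comparable to $p_0,\dots,p_c,1,\dots,1$, so there are $O(p_0\cdots p_c)$ of them. Since $M_\Gamma\le(p_0\cdots p_c)^{-1}$, the sum is $O(t^{d-\ell})=O(t^\delta)$.

There are $O((1+j+b+\log t)^{d-1})$ classes with $p_0\asymp2^j$ and $p_c\gg2^{-b}/t$. On them, $\hat\varphi(\eta\xi)\ll\min(1,(2^j\eta)^{-1})$. Summing over $j\ge0$ and $b\ge0$ gives the stated error.

Finally, the terms of $\alpha^\eta_{F,\nu}$ come from complete walks with $d-\ell>\delta$. Those with $q<1$ are covered by case (iii) with $t=1$. For those with $q\ge1$, the box count gives $O(1)$ per class. This proves the first assertion, and also justifies the comparison of the two series.
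\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:real}

It remains to remove the smoothing. This needs care because the coefficients are discontinuous on the walls. The weights let us work near one face at a time. Say that $f$ is \textbf{adapted} to $F$ if it vanishes near every facet that does not contain $F$.

\begin{lemma}\label{lem:stable}
Let $f$ be adapted to $F$ and let $t\ge1$. If $y$ and $y'$ lie in the same $F$-cell and $\|y-y'\|\ll r\le1$, then
\[
A_f(t,y-tx_F)-A_f(t,y'-tx_F)\ll rt^{d-1}+t^\delta .
\]
\end{lemma}

\begin{proof}
The term of $A_f(t,y-tx_F)$ indexed by $n$ is the value of $f\omega_P$ at $x_F+(n-y)/t$. As $y$ moves to $y'$, this point traces a segment of length $O(r/t)$. The segment cannot meet a rational facet containing $F$, since $y$ would then meet a wall. By Lemma~\ref{lem:slab}, it meets an irrational facet for only $O(rt^{d-1}+t^\delta)$ values of $n$. Every other term changes by $O(r/t)$, and only $O(t^d)$ terms are nonzero.
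\end{proof}

\begin{lemma}\label{lem:holder}
Let $(F,\nu)$ have degree $k>\delta$. There is a regular function $\alpha_{F,\nu}$ whose Fourier coefficients are $R_{F,\nu}(\xi)$ on $\Lambda_F$ and zero elsewhere. It is H\"older continuous on each $F$-cell, uniformly in the cell.
\end{lemma}

\begin{proof}
Let $U$ be a small ball about a relative interior point of $F$, whose closure meets only faces that contain $F$. The functionals $f\mapsto\int_G\partial_G^\mu f$ with $G\supseteq F$ are linearly independent on $C_c^\infty(U)$. To see this, take a face $G$ of largest dimension in a supposed relation, and test near a relative interior point of $G$ in $U$. Hence there is $f\in C_c^\infty(U)$ on which the functional of $(F,\nu)$ equals $1$, while those of all other pairs of degree greater than $\delta$ vanish. Writing $\alpha^\eta:=\alpha^\eta_{F,\nu}$, Proposition~\ref{prop:smooth} becomes
\[
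\alpha^\eta(y)=t^{-k}A_f^\eta(t,y-tx_F)+O\big(t^{\delta-k}\log^d(2t/\eta)\big).
\]

Suppose that $y$ is $\eta$-deep and $y'$ is $\eta'$-deep in the same cell $\Omega$, where $\eta\asymp\eta'\asymp r\le r_0$ and $\|y-y'\|\ll r$. Take $t=r^{-1/d}$ and use Lemma~\ref{lem:stable}. With $\theta:=(k-\delta)/(2d)$, we obtain
\begin{equation}\label{eq:cauchy}
\alpha^\eta(y)-\alpha^{\eta'}(y')\ll r^\theta .
\end{equation}

For $y\in\overline\Omega$, let $y_r$ be as in Section~\ref{sec:cells}. Summing \eqref{eq:cauchy} over dyadic scales shows that $g_\Omega(y):=\lim_{r\to0}\alpha^r(y_r)$ exists and that $g_\Omega(y)=\alpha^r(y_r)+O(r^\theta)$. Taking $r=r_0$ shows that $g_\Omega$ is uniformly bounded. Another use of \eqref{eq:cauchy} shows that $g_\Omega$ is $\theta$-H\"older on $\overline\Omega$, and that $\alpha^r(y)=g_\Omega(y)+O(r^\theta)$ whenever $y$ is $r$-deep.

Define $\alpha_{F,\nu}(y):=\sum_\Omega\omega_{\overline\Omega}(y)g_\Omega(y)$, summed over the cells whose closure contains $y$. This function is periodic and regular. The points that are not $r$-deep in any cell have measure $O(r)$ in the torus, and there $\alpha^r\ll\log^d(2/r)$. So $\alpha^r\to\alpha_{F,\nu}$ in $L^1$, which identifies the Fourier coefficients.
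\end{proof}

In particular $\alpha_F$ exists and equals $\alpha_{F,0}$, and $\alpha_{F,\nu}^\eta=\alpha_{F,\nu}*\varphi_\eta$.

\begin{proof}[Proof of \eqref{eq:EM}]
For each vertex $v$, take the complement of the union of the facets that miss $v$. These open sets cover $\R^d$. By a partition of unity, we may therefore assume that $f$ is adapted to a vertex $v$. Then only the faces containing $v$ contribute, and for them we take $x_F=v$. Fix $t$, and let $\mathcal E(y)$ be the error in \eqref{eq:EM} at $x=y-tv$.

Let $\theta\le1$ be a H\"older exponent for all the $\alpha_{F,\nu}$, and put $r:=r_0t^{-d/\theta}$. Let $y$ lie in a $v$-cell. That cell lies in an $F$-cell for every $F\ni v$. By Lemmas~\ref{lem:stable} and~\ref{lem:holder}, $\mathcal E(y')=\mathcal E(y)+O(t^\delta)$ for all $y'$ in the ball of radius $r$ about $y_r$. Proposition~\ref{prop:smooth} now gives
\[
\mathcal E(y)=(\mathcal E*\varphi_r)(y_r)+O(t^\delta)\ll t^\delta\log^dt .
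\]
Since $\mathcal E$ is regular, the bound also holds on the walls.
\end{proof}

Taking $f=1$ gives the expansion of $A_P$ in \eqref{eq:real}.

\section{Obtaining the Ehrhart coefficients}\label{sec:ehr}

In the situations of Theorems~\ref{thm:closed} and~\ref{thm:real}, we have shown that $\alpha_F$ is continuous up to the boundary on each $F$-cell. If $u$ is interior to $\fcone(P,F)$, then $\ip{v_{F'}}{u}<0$ for every rational facet $F'\supseteq F$. So for small $\tau>0$, the point $y-\tau u$ lies in a cell that does not depend on $u$. Hence $\alpha_F^+$ is well defined and bounded. Letting $\tau\to0^+$ in \eqref{eq:closed} at the point $y+\tau w$ gives the half-open formula of Theorem~\ref{thm:closed}.

As in \cite[Section 6]{MR}, we now inflate the polytope slightly about an interior point $a$:
\[
L_P(t,x)=\lim_{\tau\to0^+}A_P(t+\tau,x-\tau a).
\]
The argument of $\alpha_F$ becomes $tx_F+x-\tau(a-x_F)$, and $a-x_F$ is interior to $\fcone(P,F)$. Therefore $a_k(t+\tau,x-\tau a)\to e_k(t,x)$. The error bounds are uniform, so they survive the limit. This completes the proofs of Theorems~\ref{thm:closed} and~\ref{thm:real}. \qed

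\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Proof of (a)}

Choose $g\in C_c^\infty(-1,1)$ that is nonincreasing on $[0,1]$, with $g(0)=1$. Let $\Psi(s):=\int_0^1g(u)e^{-2\pi isu}du$. Then $\Psi(0)>0$, and
\[
2\pi is\,\Psi(s)=\int_0^1(-g'(u))(1-e^{-2\pi isu})\,du
\]
has positive real part for $s\ne0$. So $\Psi$ has no real zeros. Integration by parts gives $|\Psi(s)|\asymp(1+|s|)^{-1}$ and $\Psi'(s)\ll(1+|s|)^{-2}$. Choose also a real $g_0\in C_c^\infty(0,1)$ with $\int g_0=0$ and $\hat g_0(1)\ne0$.

Let $T$ be a chain with $c<d$, and let $v$ be a vertex of $F_c$. Since $P$ is simple, there are edge vectors $w_1,\dots,w_d$ at $v$ such that $\lin(F_l)$ is spanned by $w_{l+1},\dots,w_d$ for each $l\le c$. Scale them so that $\|w_l\|\le1$ and $v+\sum[-1,1]w_l$ meets only facets that contain $v$. For $j>c$ define
\[
f\Big(v+\sum_lu_lw_l\Big):=g_0(u_j)\prod_{l\ne j}g(u_l).
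\]
A face through $v$ either lies in $\{u_j=0\}$, near which $f$ vanishes, or contains the direction $w_j$. All derivatives of $g_0$ have integral zero. So $f$ and its derivatives have integral zero over every face. This construction gives finitely many functions $f$. We assume that $A_f(t,x)\ll t^\delta$ for all of them and all $t\ge1$, and we deduce \eqref{eq:dioph}.

Let $\xi_0\in\Z^d$ have $0<p_c\le1$. Choose $j>c$ with $|\ip{\xi_0}{w_j}|$ largest, and put $t:=1/|\ip{\xi_0}{w_j}|$. Then $t\ge1$ and $t\asymp1/p_c$. Let
\[
X_l:=\max(|\ip{\xi_0}{w_l}|,1/t),\qquad K:=\{\xi:|\ip{\xi}{w_l}|\le X_l\text{ for all }l\}.
\]
The Fourier coefficients of $y\mapsto A_f(t,y-tv)$ are
\[
b(\xi)=t^d|\det(w_1,\dots,w_d)|\;\hat g_0(t\ip{\xi}{w_j})\prod_{l\ne j}\Psi(t\ip{\xi}{w_l}).
\]
Thus $|b(\xi_0)|\asymp1/\vol(K)$. For a small constant $\epsilon$, we also have $|b(\xi)/b(\xi_0)-1|\le1/2$ on $\xi_0+\epsilon K$.

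The tent function $h(\xi):=\prod_l\big(1-|\ip{\xi-\xi_0}{w_l}|/(\epsilon X_l)\big)_+$ is the Fourier transform of a modulated Fej\'er kernel of $L^1$ norm $1$. Integrating against this kernel and using \eqref{eq:transfer}, we get
\[
t^\delta\gg\Big|\sum_{\xi\in\Z^d}h(\xi)b(\xi)\Big|\gg\frac{\#K}{\vol(K)}\asymp\#K^\circ .
\]
Finally, $X_l\ll p_{l-1}(\xi_0)$ for $l\le c$, and $X_l\ll p_c(\xi_0)$ for $l>c$. So $K_T(\xi_0)$ lies in a bounded multiple of $K^\circ$, and \eqref{eq:dioph} follows. \qed

\subsection{Proof of (b)}

Suppose that the $b_k$ exist. An almost periodic function that tends to zero vanishes identically. For fixed $\xi$, descending induction on $k$ then shows that the $\xi$th coefficient of $b_k(t)$ is the sum of the terms $\vol(G)R_G(\xi)\chi_\xi(tx_G)$ in \eqref{eq:DLR} with $\dim G=k$.

Let $F$ be a facet of rank $\rho$, with unit normal $N$. Apply Minkowski's theorem in the smallest rational subspace containing $N$. It gives a sequence of integer vectors $\xi$ with
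\[
\|\xi\|\to\infty,\qquad\xi/\|\xi\|\to N,\qquad\|\Proj_F\xi\|\ll\|\xi\|^{-1/(\rho-1)}.
\]
If $\dim G>d-\rho$, the span of $\Lambda_G$ has dimension less than $\rho$ and so does not contain $N$. Hence eventually $\xi\notin\Lambda_G$, and the $\xi$th coefficient of $b_k(t)$ vanishes for all $k>d-\rho$. The range of $b_{d-\rho}$ is relatively compact in $L^1$, so its $\xi$th coefficient tends to zero uniformly in $t$. Put $S:=\epsilon\|\xi\|^{1/(\rho-1)}$, for a small constant $\epsilon$. We conclude that $\hat{\bm1}_{tP}(\xi)=o(S^{d-\rho})$ uniformly for $t\in[S,2S]$.

On the other hand, for these $t$, \eqref{eq:stokes} gives
\[
\hat{\bm1}_{tP}(\xi)=\frac{-t^{d-1}}{2\pi i\|\xi\|}\Big(\vol(F)\chi_\xi(tx_F)-\vol(F')\chi_\xi(tx_{F'})+O(\epsilon)+o(1)\Big),
\]
with the $O$-constant independent of $\epsilon$. Here $F'$ is the other facet parallel to $F$, and its term is omitted if there is none. Since $\ip{\xi}{x_F-x_{F'}}\to\infty$, we can choose $t\in[S,2S]$ for which the two main terms have the same argument. Then $|\hat{\bm1}_{tP}(\xi)|\gg S^{d-1}/\|\xi\|\asymp S^{d-\rho}$, a contradiction. \qed

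\subsection{Proof of (c)}

This is a jump argument, of the kind noted in \cite{Bor}. Let $F$ be the given facet, and let $U$ be a nonempty relatively open set with closure in the relative interior of $F$. For large $S$, the union of the sets $tU$ with $t\in[S,2S]$ contains $\gg S^d$ integer points. The integer points on a hyperplane parallel to $F$ form a coset of a lattice of rank $d-\rho$. So $\gg S^\rho$ values of $t$ occur, and for each of them the relative interior of $tF$ contains $\gg S^{d-\rho}$ integer points.

Since $tP$ increases with $t$, both $A_P(t)$ and $L_P(t)$ jump by $\gg S^{d-\rho}$ at these values. The main terms are continuous in $t$ except when some $tx_G$ crosses a wall, and this happens for $O(S)$ values of $t\in[S,2S]$. As $\rho\ge2$, the error terms inherit some of the jumps. \qed

\section{Proofs of Theorem~\ref{thm:alg} and Corollary~\ref{cor:two}}\label{sec:alg}

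The function $\Phi$ is an instance of the slope formalism described in \cite{BdS}. Fix $T$ and $\beta$, and write $\Phi=\Phi_{T,\beta}$. Complete $N_1,\dots,N_c$ to an orthonormal basis with algebraic coordinates. Put
\[
\kappa_j:=1-\sum_{l=j}^c\beta_l,\qquad\text{so that}\quad\kappa_1\le\dots\le\kappa_{c+1}=\dots=\kappa_d=1,
\]
and let $Q(s)$ be as in Theorem~\ref{thm:subspace}.

For a subspace $V$, let $J(V)$ be the set of $j$ for which $\ip{\cdot}{N_j}$ is not identically zero on $V\cap\{N_1,\dots,N_{j-1}\}^\perp$. The forms indexed by $J(V)$ are coordinates on $V$. On $V$, each of the other forms is a combination of earlier ones. Therefore
\begin{equation}\label{eq:Phi}
\Phi(V)=\sum_{j\in J(V)}\kappa_j,\qquad\vol\big(V\cap Q(s)\big)\asymp s^{\Phi(V)} .
\end{equation}

\begin{lemma}\label{lem:V0}
There is a rational maximizer $V_0$ of $\Phi$ that is contained in every other rational maximizer. We have $\#Q(s)=s^{\Phi(V_0)+o(1)}$. For some $\epsilon_0>0$ and all large $s$, the space $V_0$ is spanned by integer vectors in $s^{-\epsilon_0}Q(s)$, and $V_0^\perp$ is spanned by integer vectors in $s^{o(1)}Q(s)^\circ$.
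\end{lemma}

\begin{proof}
Let $k$ be the number of negative $\mu_j$, and let $V_0$ be the fixed subspace spanned by the first $k$ minima. Minkowski's second theorem in a rational subspace $V$, together with \eqref{eq:Phi}, gives
\[
\Phi(V)\le-\sum_{j\le\dim V}\mu_j\le-\sum_{j\le k}\mu_j=\Phi(V_0).
\]
If equality holds, then $\dim V\ge k$ and the first $k$ minima of $V\cap Q(s)$ are $s^{\mu_j+o(1)}$. The vectors attaining them lie in $V_0$, so $V\supseteq V_0$.

The count of $\#Q(s)$ follows from \eqref{eq:minima}. So does the existence of $d-k$ independent integer vectors in $s^{o(1)}Q(s)^\circ$. Their inner products with the integer vectors in $s^{-\epsilon_0}Q(s)$ are integers of absolute value less than $1$. Hence they lie in $V_0^\perp$.
\end{proof}

\subsection{The formula for $\delta(P)$}

For fixed $T$, only finitely many dimension patterns of subspaces occur. For each pattern, the condition of being critical confines $\beta$ to a rational polyhedron, on which $\Phi$ is an affine function with integer coefficients, bounded above by $d$. So the maximum $\delta^*$ over critical triples is attained and is rational, provided that such triples exist. The next argument produces one.

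Suppose that $\delta$ is not a Diophantine bound. Then there are a chain $T$ and a sequence of $\xi$ with $s:=1/p_c\to\infty$ and $\#K_T(\xi)\ge s^\delta$. By Liouville's inequality, there is $H>0$ with the following property for large $s$: an integer vector $n$ with $\|n\|\le ds$ and $|\ip{n}{N_j}|\le s^{-H}$ has $\ip{n}{N_j}=0$. Passing to a subsequence, define $\beta$ through
\[
\kappa_j:=\lim\max\big(-H,\,-\log p_{j-1}/\log s\big),\qquad 1\le j\le c.
\]
Then $K_T(\xi)\subseteq s^{o(1)}Q(s)$, so $\delta\le\Phi(V_0)$.

Let $n$ be an integer vector in $s^{-\epsilon_0}Q(s)$. Each product $\ip{n}{N_j}\ip{\xi}{N_j}$ is zero if $\kappa_j=-H$, and is at most $s^{-\epsilon_0+o(1)}$ in absolute value otherwise. So $\ip{n}{\xi}=0$ for large $s$, and $\xi$ is orthogonal to $V_0$. Since $p_c(\xi)>0$, the space $V_0$ does not contain $\lin(F_c)$. Thus $(T,\beta,V_0)$ is critical and $\delta\le\delta^*$. This proves $\delta(P)\le\delta^*$.

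Conversely, let $(T,\beta,V)$ be critical and let $0<\epsilon<1$. Since $V_0\subseteq V$, there is $w\in V_0^\perp$ with $\Proj_{F_c}w\ne0$. Round the coordinates of $s^{\epsilon-1}w$ in the basis of $V_0^\perp$ given by Lemma~\ref{lem:V0}. This yields an integer vector $\xi\in s^{\epsilon-1}w+s^{o(1)}Q(s)^\circ$. It satisfies $p_c\asymp s^{\epsilon-1}$ and $p_{j-1}\ll s^{\epsilon-\kappa_j}$ for $j\le c$. Hence $Q(s)$ lies in a bounded multiple of $s^\epsilon K_T(\xi)$, and
\[
\#K_T(\xi)\ge s^{\Phi(V)-d\epsilon-o(1)}.
\]
Every Diophantine bound $\delta$ thus satisfies $(1-\epsilon)\delta\ge\Phi(V)-d\epsilon$. Letting $\epsilon\to0$ gives $\delta(P)\ge\delta^*$.

\subsection{The bounds for $\delta(P)$}

The lower bound is in Lemma~\ref{lem:range}. Let $(T,\beta,V)$ be critical, and let $h:=d-\dim V$. If $h\ge\rho$, then $\Phi(V)\le d-\rho$. So assume that $h<\rho$.

Let $a\le c$ be the largest index with $V\subseteq\lin(F_a)$. Every facet containing $F_a$ has its normal in $V^\perp$. Its rank is then less than $\rho$, so it is rational. Hence $\lin(F_a)$ is rational. It differs from $V$, so $b:=h-a\ge1$.

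For $a<j\le c$ put $m_j:=\dim V-\dim(V\cap\lin F_j)\ge1$. Since $V\not\supseteq\lin(F_j)$, we also have $m_j\ge j-h+1$. The inequality $\Phi(V)\ge\Phi(\lin F_a)$ now gives
\[
b\le\sum_{j>a}\beta_j(j-a-m_j)\le(b-1)\sum_{j>a}\beta_j .
\]
Thus $b\ge2$, and
\[
\Phi(V)\le d-h-\sum_{j>a}\beta_j\le d-b-\frac b{b-1}\le d-4 .
\]

Finally, suppose that no two irrational facets meet, and let $(T,\beta,V)$ be any critical triple. Let $l\le c+1$ be the least index with $\kappa_l>0$, and put $E:=\lin(F_{l-1})$. Then $V\not\supseteq E$ and $J(V+E)=J(V)\cup\{l,\dots,d\}$. By \eqref{eq:Phi}, $\Phi(V)\le\dim(V\cap E)$ and $\Phi(V+E)>\Phi(V)$. So $V+E$ is not rational.

It follows that $E=E'\cap\lin(F)$, where $E'$ is rational and $F$ is the unique irrational facet containing $F_{l-1}$. If $V\cap E'\not\subseteq\lin(F)$, then $V+E=V+E'$ would be rational. So $V\cap E'$ is a rational subspace of $\lin(F)$, and $\Phi(V)\le\dim(V\cap E')\le d-\rho$. This proves Theorem~\ref{thm:alg}. \qed

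\begin{proof}[Proof of Corollary~\ref{cor:two}]
The first claim is Theorem~\ref{thm:lower}(b). If no facet has rank $2$, then either all facets are rational or $\delta(P)\le d-3$. The expansion follows from Theorem~\ref{thm:closed} or Theorem~\ref{thm:real}.

If $G$ has codimension two and $\Lambda_G$ has rank $2$, then both facets through $G$ have rank at most $2$, so they are rational. If $\Lambda_G=\Z\xi$, then for every integer $n\ne0$,
\[
R_G(n\xi)=\frac{-1}{4\pi^2n^2\|\xi\|^2}\sum_j\frac{\ip{\xi}{N_P(F_j)}}{\ip{\xi}{N_{F_j}(G)}} .
\]
It remains to use $\sum_{n\ne0}n^{-2}e^{-2\pi ins}=2\pi^2\oB_2(s)$.
\end{proof}

\section{Three examples}

\begin{example}
We compute the codimension three coefficient of the standard simplex in $\R^3$, for $t\notin\Z$. The origin contributes $0$, because every $m$ with $|m|=3$ has an odd entry. At the vertex $(1,0,0)$ take
\[
v_1=(1,0,0),\qquad v_2=(1,-1,0),\qquad v_3=(1,0,-1),\qquad y=tv_1 .
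\]
The parallelepiped contains four integer points. They have $s_1=\lceil t\rceil-t$ and $s_2,s_3\in\{0,1\}$, and each has solid angle $1/4$. Only $m=(3,0,0)$, $(1,2,0)$ and $(1,0,2)$ contribute. Their weights $\gamma_m$ are $\frac13,\frac12,\frac12$, and their sums $D_m$ are $-\oB_3(t)$, $-\frac16\oB_1(t)$, $-\frac16\oB_1(t)$. The other two vertices are symmetric to this one, so
\[
a_0(t)=-\tfrac16\oB_3(t)-\tfrac14\oB_1(t).
\]
This agrees with the value found by direct counting in \cite[Example 7.1]{MR}.
\end{example}

\begin{example}
Let $P=\{x\in\R^d_{\ge0}:\ip{a}{x}\le1\}$, where the $a_j$ are positive algebraic numbers spanning a space of dimension $\rho\ge2$ over $\Q$. There is one irrational facet, so $\delta(P)=d-\rho$. If $\dim F>d-\rho$, then $\Lambda_F$ is spanned by the normals of the coordinate hyperplanes containing $F$. Hence $\alpha_F^+(tx_F)$ does not depend on $t$, and
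\[
L_P(t)=(\text{a polynomial in }t)+O(t^{d-\rho+\epsilon}).
\]
By Theorem~\ref{thm:lower}(c), the exponent $d-\rho$ is optimal. For $\rho=d$, Borda \cite{Bor} obtained the exponent $\frac{(d-1)(d-2)}{2d-3}+\epsilon$. Optimal exponents for particular families of weights are due to Skriganov \cite{Sk26}. The statement here covers all irrational algebraic weight vectors.
\end{example}

\begin{example}
The facets alone do not determine $\delta(P)$. Let $d\ge5$, and let $P$ be an algebraic parallelepiped all of whose facets have rank $d$. Suppose that two adjacent facets have normal vectors $N$ and $N+(1,\sqrt2,0,\dots,0)$. Let $T$ be a chain of length two ending at their intersection. Take $\xi=(k,h,0,\dots,0)$, where $h/k$ is a convergent of $\sqrt2$. Then $p_0,p_1\ll k$ and $0<p_2\ll1/k$, so
\[
\#K_T(\xi)\gg\vol K_T(\xi)\gg p_2^{-(d-4)}.
\]
With Theorem~\ref{thm:alg} this gives $\delta(P)=d-4$, although $d-\rho=0$. So the constant $4$ in that theorem cannot be increased.
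\end{example}

\section{Further remarks}

The exponent $\delta(P)$ is proved optimal in two settings: for weighted sums over any simple polytope, and for the unweighted sum $A_P(t,x)$ whenever $\delta(P)=d-\rho$. We have not settled the remaining cases. The power of the logarithm in Theorem~\ref{thm:real} is not claimed to be optimal. The constants obtained through Theorem~\ref{thm:alg} are ineffective, because those in the subspace theorem are.

\medskip\noindent\textbf{Question.} When $\delta(P)>d-\rho$, can cancellation between faces make the error for $A_P$ smaller than $t^{\delta(P)}$ by a power of $t$?

\medskip\noindent\textbf{Question.} For which faces of codimension at least three that lie in an irrational facet does $\alpha_F$ have a finite form?

\end{document}
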